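# Exact in-medium two-nucleon $\mathcal T$-matrix in an electric field and the suppression of pairing

Claude

*Autonomous unpublished manuscript*

The Galitskii–Bethe–Salpeter equation for two nucleons in hot matter and a constant electric field is solved with its full retardation. The earlier solution of Morawetz and Röpke used an expansion in the difference time and predicted that the field raises the pairing temperature. The exact solution gives the opposite. (i) If the medium drifts relative to the accelerated pair, there is no pairing pole at any temperature. (ii) If it moves with the pair, the $\mathcal T$-matrix has a closed form. At weak coupling the pairing temperature then falls along a universal curve and vanishes at $\hbar v_FF=\pi^2e^{1-\gamma}T_0^2$, where $F$ is the relative force and $T_0$ the field-free pairing temperature. (iii) For a zero-range interaction and pairs at rest in the medium, a weak field lowers the pairing temperature at every coupling strength. (iv) The weak-field width of a deuteron at rest is proportional to the on-shell Pauli factor and is positive above $T_0$.

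## I. INTRODUCTION

Nucleons emitted in a heavy-ion reaction interact in the Coulomb field of the residual nucleus. Morawetz and Röpke [1] modelled this by a constant field $\mathbf E$ and derived a gauge-invariant ladder equation with Pauli blocking, their Eq. (25). After an expansion in the difference time they solved it for a separable potential. This solution, their Eq. (31), showed pairing at higher temperatures than without the field, as well as regions of negative damping. From the same solution Morawetz [2] later derived an increase $T_c-T_0\propto E^{2/3}$.

Other studies address different situations. The BCS critical temperature is known rigorously in bounded, slowly varying potentials that act equally on both partners [3]. Ginzburg–Landau theory shows that a constant field limits the growth of pair fluctuations by accelerating them [4]. Suppression by a field has been reported for quasi-one-dimensional conductors [5] and excitonic insulators [6], and a critical field for superconducting films has been estimated from pair dissociation [7]. To our knowledge the unexpanded equation of Ref. [1] has not been solved.

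A simple estimate shows why the expansion fails. A relative force $F$ produces two phases during a time $\tau$. One is the cubic phase, of order $F^2\tau^3/m$, which Ref. [1] retains. The other is a Doppler phase $v_FF\tau^2$, which comes from the retardation of the Pauli factor and is dropped there. Pairing involves times $\tau\sim1/T$. When the Doppler phase reaches unity, the cubic one is still only of order $T/\mu$, with $\mu$ the chemical potential. In degenerate matter the neglected term is therefore the leading one.

Section II sets up the equation and Sec. III solves it. Section IV treats pairing and the deuteron lifetime. The estimates are proved in two appendices. We set $\hbar=k_B=1$.

## II. GREEN FUNCTION APPROACH

### A. One-particle properties

Consider two species $j=1,2$ with masses $m_j$, charges $e_j$ and parabolic dispersions. As in Ref. [1], we use the ansatz of Lipavský, Špička and Velický [8]. For $t>s$, and with $\mathbf k$ the kinetic momentum at the earlier time,

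$$G_j^<=if_j(\mathbf k,s)e^{-i\phi_j},\qquad G_j^>=-i[1-f_j(\mathbf k,s)]e^{-i\phi_j},\qquad \phi_j=\int_0^{t-s}\!d\tau\,\frac{(\mathbf k+e_j\mathbf E\tau)^2}{2m_j}.$$

The distributions are prescribed. We take Fermi functions $f_j^0$ whose centres may drift,

$$f_j(\mathbf k,t)=f_j^0(\mathbf k-\mathbf D_jt).$$

This includes a medium at rest ($\mathbf D_j=0$), a collisionless medium ($\mathbf D_j=e_j\mathbf E$), and a thermalized medium that accelerates as a whole ($\mathbf D_j$ equal to $m_j$ times a common acceleration). Collisional broadening of the propagators is neglected, as in Ref. [1].

### B. Two-particle properties

Let $M=m_1+m_2$, $m_r=m_1m_2/M$ and $Q=e_1+e_2$. The total momentum is $\mathbf K+Q\mathbf Et$. The relative motion is generated by

$$h=\frac{k^2}{2m_r}-\mathbf F\cdot\mathbf r,\qquad \mathbf F=m_r\Big(\frac{e_1}{m_1}-\frac{e_2}{m_2}\Big)\mathbf E .$$

For a proton and a neutron, $\mathbf F=e\mathbf E/2$. The Pauli factor is

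$$N(t)=1-f_1^0\Big(\frac{m_1}M\mathbf K+\mathbf k+\mathbf w_1t\Big)-f_2^0\Big(\frac{m_2}M\mathbf K-\mathbf k+\mathbf w_2t\Big),\qquad \mathbf w_j=\frac{m_j}MQ\mathbf E-\mathbf D_j .$$

The interaction is $V=-\lambda|g\rangle\langle g|$ with $\lambda>0$. Gauge invariance requires the form factor to depend on the kinetic relative momentum. We assume that $g$ is real and radial, and that $g$ and its derivatives up to second order are bounded by a multiple of $(1+k^2)^{-1}$. The Yamaguchi form $1/(k^2+\beta^2)$ is included.

The centre-of-mass phase $\exp[-i\int_s^tdt'\,(\mathbf K+Q\mathbf Et')^2/2M]$ is common to all ladder diagrams. After removing it, the unexpanded equation of Ref. [1] reads

$$\mathcal T(t,s)=V\delta(t-s)-iV\int_s^tdt'\,e^{-ih(t-t')}N(t')\,\mathcal T(t',s).\tag{1}$$

## III. SOLUTION OF THE $\mathcal T$-MATRIX EQUATION

Define $U$ by

$$i\partial_tU(t,s)=[h+N(t)V]\,U(t,s),\qquad U(s,s)=1 .$$

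Time-local propagators of this kind are familiar from the G1–G2 scheme [9]. Duhamel's formula shows that

$$\mathcal T(t,s)=V\delta(t-s)-i\,VU(t,s)N(s)V\qquad(t\ge s)\tag{2}$$

solves (1). The solution is unique because (1) is a Volterra equation with a bounded kernel.

### A. Drifting medium

Suppose that $\mathbf w_1$ and $\mathbf w_2$ are both nonzero. This holds for a charged pair in a medium at rest. It also holds for a collisionless medium with $\mathbf F\ne0$, where $\mathbf w_2=-\mathbf w_1=\mathbf F$.

The operator $h+V$ is self-adjoint, so Gronwall's inequality gives

$$\|U(t,s)\|\le\exp\int_s^tdt'\,\|(1-N(t'))V\|.$$

Since $f_j^0$ decays rapidly, $\|f_j^0(\mathbf q\pm\mathbf k)g(k)\|_2\le c/(1+q^2)$. Here and below $c$ denotes a constant. Along a line $\mathbf q=\mathbf q_0+\mathbf wt$ the time integral of $1/(1+q^2)$ is at most $\pi/w$. Hence

$$\|U(t,s)\|\le\exp\Big[c\lambda\Big(\frac1{w_1}+\frac1{w_2}\Big)\Big]\tag{3}$$

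for all $\mathbf K$ and all $t\ge s$.

**Result 1.** *In a drifting medium the regular part of $\mathcal T(t,s)$ is bounded. Its Fourier transform in $t-s$ has no singularity in the upper half-plane, at any temperature, density or coupling.*

Pair fluctuations can therefore grow only by a finite factor. This is the microscopic counterpart of the Ginzburg–Landau mechanism [4].

### B. Comoving medium

Now let $\mathbf w_1=\mathbf w_2=0$. The main example is a proton–neutron pair in thermalized symmetric matter that accelerates freely. Then $N$ is independent of time, and (1) is a convolution.

From now on we take $m_1=m_2=1$, a common chemical potential $\mu$ and a temperature $T>0$. We measure the pair energy $\omega$ from $2\mu$. Under $e^{-ih\tau}$ the momentum $\mathbf k$ moves to $\mathbf k+\mathbf F\tau$, with phase $\int_0^\tau(\mathbf k+\mathbf F\tau')^2d\tau'$. Fourier transformation of (1) therefore gives

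$$\langle\mathbf k|\mathcal T(\omega)|\mathbf k'\rangle=\frac{-\lambda g(k)g(k')}{1-\lambda J(\omega)},\qquad J(\omega)=i\int_0^\infty d\tau\,e^{i\omega\tau}\mathcal C(\tau),\tag{4}$$

$$\mathcal C(\tau)=\int\!\frac{d^3k}{(2\pi)^3}\,g(\mathbf k+\mathbf F\tau)g(\mathbf k)N(\mathbf k)\,e^{-i[(k^2+K^2/4-2\mu)\tau+\mathbf k\cdot\mathbf F\tau^2+F^2\tau^3/3]} .\tag{5}$$

These equations replace Eqs. (31) and (32) of Ref. [1], and involve no expansion.

Two differences matter. First, in terms of the momentum at the middle time, the Pauli factor in (5) is $N(\mathbf k-\mathbf F\tau/2)$. Reference [1] omits this shift.

Second, the field parameter of Refs. [1,2] is

$$E^2\Big(\frac{e_1^2}{m_1}+\frac{e_2^2}{m_2}\Big)=\frac{Q^2E^2}M+\frac{F^2}{m_r}.$$

The first term on the right belongs to the centre-of-mass phase and does not enter the denominator of (4). For equal charge-to-mass ratios $F=0$, and (4) is exactly the field-free $\mathcal T$-matrix, as the familiar separation of the centre of mass requires [10].

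## IV. PAIRING AND BOUND STATES

We call the comoving medium unstable if $\mathcal T$ has a pole with $\operatorname{Im}\omega>0$. This is the dynamical form of the Thouless criterion [11]. Let $T_c(F)$ be the supremum of the unstable temperatures at fixed $\mu$, or zero if there are none. Let $T_0$ be the temperature at which the denominator of $\mathcal T$ vanishes for $\omega=K=F=0$.

### A. Weak coupling and arbitrary field

Fix $\mu>0$, put $k_F=v_F=\sqrt{2\mu}$, and assume $g(k_F)\ne0$. Then $T_0\to0$ as $\lambda\to0$. Write $\operatorname{sinc}x=\sin x/x$ and

$$b=\frac{v_FF}{(2\pi T_0)^2},\qquad b_c=\frac{e^{1-\gamma}}4,$$

where $\gamma$ is Euler's constant.

**Result 2.** *Allow all pair momenta $\mathbf K$. As $\lambda\to0$, $T_c(F)/T_0-\theta(b)\to0$ uniformly in $F$. Here $\theta=0$ for $b\ge b_c$, and for $b<b_c$ it is the unique solution of*

$$\ln\frac1\theta=\int_0^\infty\frac{ds}{\sinh s}\Big[1-\operatorname{sinc}\frac{bs^2}{\theta^2}\Big].\tag{6}$$

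*The function $\theta$ decreases strictly from $1$ to $0$ on $[0,b_c]$. For fixed $b>b_c$ and small $\lambda$, no temperature is unstable.*

For the proof, set $\sigma(s)=s/\sinh s$ and $\nu=k_Fg(k_F)^2/2\pi^2$, and define

$$y(\tau)=\sigma(2\pi T\tau)\int\frac{d\mathbf n}{4\pi}\cos(v_F\mathbf n\cdot\mathbf F\tau^2)\cos(v_F\mathbf n\cdot\mathbf K\tau),$$

where $\mathbf n$ runs over the unit sphere. Appendix A shows that $T,F,K,\omega\to0$ along any sequence of poles with $\lambda\to0$. It also shows that whenever these five quantities tend to zero, at any relative rates,

$$\frac{J(\omega)-1/\lambda}{\nu}=\mathcal U+o(1),\qquad \mathcal U=\int_0^\infty\frac{d\tau}\tau\big[e^{i\omega\tau}y(\tau)-\sigma(2\pi T_0\tau)\big].\tag{7}$$

The integral resembles those in the theory of the upper critical magnetic field [12]. Its kernel changes sign, however, so instabilities at nonzero frequency or momentum must be excluded.

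The product $\sigma(s)=\prod_{l\ge1}(1+s^2/\pi^2l^2)^{-1}$ gives the classical representation [13]

$$\sigma(s)=\mathbb E\,e^{-Xs^2},$$

where $X$ is a sum of independent exponential variables with means $1/\pi^2l^2$. Thus $\sigma(2\pi T\tau)\cos(v_F\mathbf n\cdot\mathbf F\tau^2)$ is an average of functions $\operatorname{Re}e^{-\alpha\tau^2}$ with $\operatorname{Re}\alpha>0$. For real $\Omega$,

$$\int_0^\infty\frac{d\tau}{\tau}(1-\cos\Omega\tau)\,e^{-\alpha\tau^2}=\int_0^\infty dv\Big[1-\exp\Big(-\frac{\Omega^2}{4\alpha\cosh^2v}\Big)\Big].\tag{8}$$

Indeed, on both sides the coefficient of $\Omega^{2l}$ is $(-1)^{l+1}\Gamma(l)/[2(2l)!\,\alpha^l]$. The real part of (8) is nonnegative because $\operatorname{Re}(1/\alpha)>0$.

For $\operatorname{Im}\omega\ge0$, the function $\operatorname{Re}e^{i\omega\tau}\cos(v_F\mathbf n\cdot\mathbf K\tau)$ is an average of $\cos\Omega\tau$ over a probability distribution of $\Omega$. To see this, use the addition formula and the Poisson kernel. It follows that

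$$\operatorname{Re}\mathcal U\le\mathcal U_0\equiv\mathcal U\big|_{\omega=K=0}.\tag{9}$$

Frullani's integral gives

$$\mathcal U_0=-\frac14\,\mathbb E\int_0^1dx\,\ln\Big[\Big(\frac T{T_0}\Big)^4+\frac{x^2b^2}{X^2}\Big].\tag{10}$$

This is strictly decreasing in both $T$ and $b$, and $\mathcal U_0=0$ is Eq. (6) with $\theta=T/T_0$.

To locate the endpoint, compare, as $\delta\to0$,

$$\int_\delta^\infty\frac{ds}{\sinh s}=\ln\frac2\delta+o(1),\qquad \int_\delta^\infty \frac{ds}s\,e^{-Xs^2}=-\ln\delta-\frac{\gamma+\ln X}2+o(1).$$

This yields $\mathbb E\ln X=-\gamma-\ln4$. At $T=0$, Eq. (10) therefore equals $\frac12\ln(b_c/b)$.

Take any sequence $\lambda\to0$ along which $b$ converges in $[0,\infty]$. By (7) and (9), poles require $\liminf\mathcal U_0\ge0$. Hence $b\le b_c$ and $\limsup T/T_0\le\theta(b)$ in the limit.

Conversely, let $b<b_c$, fix $0<T/T_0<\theta(b)$, and take $K=0$. Then $\mathcal U$ is an analytic function of $\omega/T_0$ in the upper half-plane. On the imaginary axis it is real, starts at $\mathcal U_0>0$, and tends to $-\infty$. So it has a zero there, and Hurwitz's theorem gives a pole of (4) for small $\lambda$. Since the sequence was arbitrary and $\theta$ is continuous, Result 2 follows.

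Restoring $\hbar$, the critical force and the initial slope are

$$\hbar v_FF_c=\pi^2e^{1-\gamma}T_0^2\approx15.06\,T_0^2,\qquad \theta=1-\frac{31}4\zeta(5)\,b^2+O(b^4).\tag{11}$$

For orientation, a nucleus of charge 100 gives $eE=1.44$ MeV/fm at 10 fm. At one tenth of saturation density this means $\hbar v_FF\approx18\ \mathrm{MeV}^2$, which is the critical value for $T_0\approx1.1$ MeV.

### B. Weak field and arbitrary coupling

We now take the zero-range interaction with scattering length $a$, as in Ref. [2], and restrict the poles to $K=0$. The chemical potential may have either sign. Let $\mathbf F$ point along $z$, and put

$$\xi=k^2-2\mu,\qquad W=\omega+2\mu,\qquad N=\tanh\frac{\xi}{4T},\qquad \chi=\frac N\xi,\qquad u=-\frac{\chi'}\xi .$$

Primes denote derivatives with respect to $\xi$. For a function $\psi(\mathbf k)$ with Fourier transform $\hat\psi(\mathbf r)$, let $[\psi]$ be the value of $(\xi-Fz-\omega)^{-1}\hat\psi$ at $\mathbf r=0$.

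The renormalized $J$ is $[N]$ with the singularity $1/4\pi r$ subtracted. Poles solve $J=-1/4\pi a$. At $F=\omega=0$, $J$ equals

$$J_0(T)=\int\frac{d^3k}{(2\pi)^3}\Big(\chi-\frac1{k^2}\Big),$$

and $\partial_TJ_0<0$. We assume that $J_0(T_0)=-1/4\pi a$ has a solution $T_0>0$.

**Result 3.** *For every such $\mu$ and $a$,*

$$T_c(F)=T_0-\frac{A}{|\partial_TJ_0|}F^2+o(F^2),\qquad A>0,\tag{12}$$

*where $\partial_TJ_0$ and $A$ are taken at $T_0$ and, with $\xi=\varepsilon-2\mu$,*

$$A=\frac1{4\pi^2}\int_0^\infty d\varepsilon\,\sqrt\varepsilon\,\Big\{-\frac43\,\frac{\varepsilon u'}{\xi}+\frac2\xi\Big(\frac{u(0)}{\chi(0)}\chi-u\Big)\Big\}.\tag{13}$$

We first check the sign. The partial fractions of $\tanh$ give

$$\chi=\sum_{l\ge0}\frac{8T}{\xi^2+\omega_l^2},\qquad \omega_l=2\pi T(2l+1).$$

Hence $-u'/\xi>0$, and the first term of (13) is positive. Moreover $\chi$ is log-convex in $\xi^2$, so $u/\chi$ decreases with $\xi^2$. The round bracket in (13) is therefore even and nonnegative. Its weight $\sqrt{(2\mu+\xi)_+}$ is nondecreasing, so combining $\xi$ with $-\xi$ shows that the second term is nonnegative too.

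The derivation of (12) starts from the identity

$$[\xi\psi]=\hat\psi(0)+\omega[\psi]+F[z\psi],\qquad z=i\partial/\partial k_z .$$

We have $z\chi=\xi\eta$ with $\eta=-2ik_zu$, and $z\eta=\varphi$ with $\varphi=2u+4k_z^2u'$. Also $\hat\eta(0)=0$ by parity. Applying the identity to $\chi$ and then to $\eta$ gives the exact relation

$$J(\omega)-J_0=\omega[\chi]+\omega F[\eta]+F^2[\varphi].\tag{14}$$

Appendix B shows that $J$ and the three brackets tend to their field-free values as $F\to0$, uniformly for $\operatorname{Im}\omega\ge0$. It also shows that, for a small fixed $\delta>0$ and any fixed $\omega_+$,

$$\operatorname{Im}J=\pi\rho(W)\Big\{\omega\big[\chi(\omega)+O(F)\big]+2u(0)F^2+O(F^3)\Big\},\qquad-\delta\le\omega\le\omega_+ .\tag{15}$$

Here $\rho>0$ is the local density of states of $h$. The errors in (15) are relative to $\rho$, so the formula remains useful below threshold, where $\rho$ is exponentially small.

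In this interval $\operatorname{Im}J$ can vanish only at

$$\omega=-\frac{2u(0)}{\chi(0)}F^2+O(F^3)=-\frac{F^2}{12T^2}+O(F^3).$$

It is negative to the left of this small window and positive to the right. Insert this $\omega$ in (14) and use the angular average $2u+\frac43\varepsilon u'$ of $\varphi$. Inside the window one finds

$$\operatorname{Re}J=J_0-AF^2+o(F^2).\tag{16}$$

It remains to count the poles. At $F=0$ we have $J-J_0=\omega[\chi]$ with $[\chi]>0$ for $W\le0$, while $\operatorname{Im}J=\sqrt W\,N(\omega)/4\pi$ for $W>0$. Choose $\omega_+$ large. For real $\omega$ outside $[-\delta,\omega_+]$, the field-free curve $J(\omega)$ then keeps a positive distance from some half-line $[J_0-\delta',\infty)$ with $\delta'>0$. By uniform convergence the same holds for small $F$. It also holds on a large semicircle, where $J=i\sqrt W/4\pi+O(1)$.

The image of the boundary of the upper half-plane thus meets the half-line only at the values (16), with one net upward crossing. By the argument principle:

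- there is no pole if $-1/4\pi a$ exceeds these values;
- there is exactly one if $-1/4\pi a$ lies between $J_0-\delta'$ and these values.

By scaling, the estimates depend only on $\mu/T$ and $F/T^{3/2}$, so they are uniform for $T\ge T_0/2$. Expanding $J_0$ about $T_0$ proves (12).

As a check, let $\mu/T\to\infty$. The first term of (13) dominates and gives

$$A\simeq\frac{k_F}{2\pi^2}\,\frac{31}4\zeta(5)\,\frac{v_F^2}{(2\pi T)^4},\qquad |\partial_TJ_0|\simeq\frac{k_F}{2\pi^2T}.$$

Equation (12) then reproduces the slope in (11), which was derived by a different method.

### C. Bound states in a weak field

In the setting of Sec. IV B, suppose that there is an in-medium bound state at $W_b=-\kappa^2$ for $F=0$. Put $\omega_b=-\kappa^2-2\mu$. For $T>T_0$ we have $J(\omega_b)>J_0$, so (14) forces $\omega_b>0$. In particular $\mu<0$ and $N>0$.

Let $W_r$ be a solution of $\operatorname{Re}J=-1/4\pi a$ near $W_b$. We use the narrow-resonance definition $\Gamma=2\operatorname{Im}J(W_r)/\partial_WJ$, with the slope taken at $F=0$ and $W=W_b$.

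Appendix B gives $W_r-W_b=o(F)$ and $\operatorname{Im}J=\pi\rho\,[N(\omega)+O(F)]$. The asymptotic form of the Airy function in (B2) gives

$$\pi\rho(W_r)=\frac{F}{32\pi\kappa^2}\,e^{-4\kappa^3/3F}\,[1+o(1)].$$

Combining these yields the following.

**Result 4.** *As $F\to0$,*

$$\Gamma=\frac F{2\kappa}\,e^{-4\kappa^3/3F}\;\frac{\tanh(\omega_b/4T)}{Z}\,[1+o(1)],\qquad Z=8\pi\kappa\int\frac{d^3k}{(2\pi)^3}\frac{N}{(k^2+\kappa^2)^2}.\tag{17}$$

In vacuum the medium factor is one, and (17) is the width of Demkov and Drukarev [14]. In the medium it is positive for all $T>T_0$. For $\mu<0$ the formula also holds slightly below $T_0$, where $\omega_b<0$. The weak-field damping of a deuteron at rest thus turns negative when the field-free medium becomes unstable to pairing, and not before.

## V. SUMMARY

We have solved the field-dependent ladder equation of Ref. [1] without expanding in the difference time. A drifting medium has no pairing pole. A comoving medium has the closed-form $\mathcal T$-matrix (4), which is independent of the field for equal charge-to-mass ratios. For unequal ratios the field breaks pairs. This is proved at weak coupling for all fields and pair momenta, and for the zero-range interaction at weak field for all couplings at $K=0$. The enhancement found in Refs. [1,2] is absent from the exact solution in these regimes.

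All statements concern the quasiparticle ladder approximation with prescribed distributions in an unbounded medium. Equation (4) also holds when field and coupling are both strong, and for moving pairs at strong coupling. We have not located its poles in those two cases.

## APPENDIX A: THE WEAK-COUPLING LIMIT

In this appendix constants depend only on $\mu$ and $g$. Put $n(\xi)=\tanh(\xi/4T)$, with $\xi=p^2-2\mu$. The Pauli factor is the mean of the two values of $n$ at $\mathbf p=\mathbf k\pm\mathbf K/2$. Shifting the momentum in (5) gives $\mathcal C=\frac12\sum_\pm e^{-i\vartheta_\pm}I_\pm$, where

$$I=\int\frac{d^3p}{(2\pi)^3}\,G\,n\,e^{-i\xi\tau-i\mathbf p\cdot\mathbf d},\qquad G=g(\mathbf p\mp\tfrac12\mathbf K+\mathbf F\tau)\,g(\mathbf p\mp\tfrac12\mathbf K),$$

$$\mathbf d=\mathbf F\tau^2\mp\mathbf K\tau,\qquad \vartheta=\tfrac12K^2\tau\mp\tfrac12\mathbf K\cdot\mathbf F\tau^2+\tfrac13F^2\tau^3 .$$

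We suppress the labels $\pm$. Note that $|\mathcal C|\le c$.

**Separation of the Fermi surface.** Use cylindrical coordinates $(p_\perp,\phi,p_z)$ about $\mathbf d$, and integrate $p_\perp e^{-ip_\perp^2\tau}$ by parts. The term in which the derivative falls on $n$ is $Y/i\tau$, where

$$Y=\int\frac{d^3p}{(2\pi)^3}\,G\,n'\,e^{-i\xi\tau-i\mathbf p\cdot\mathbf d}.$$

The remainder $R=I-Y/i\tau$ carries a factor $1/\tau$ and the amplitudes $nG|_{p_\perp=0}$ and $n\,\partial G/\partial p_\perp$.

Van der Corput's lemma [15] bounds $\int dp_z\,\psi\,e^{-i(p_z^2\tau+p_zd)}$ by $c\tau^{-1/2}$ times the total variation of $\psi$, if $\psi$ vanishes at infinity. The variation of $n$ in $p_z$ is at most 4. The integrals $\int dp_z|\nabla G|$ and $\int d^3p\,|\nabla\nabla G|/p_\perp$ are bounded uniformly in the shifts of $g$. Therefore

$$|R|\le c\,\tau^{-3/2}\tag{A1}$$

uniformly in $T$, $F$ and $K$.

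The same lemma gives $|Y|\le c\tau^{-1/2}/T$, so $|J|\le c$ for $T\ge\mu$. For $T\le\mu$ we have three bounds,

$$|Y|\le c,\qquad|Y|\le\frac cd,\qquad|Y|\le\frac{c\,(T^{-1}+d)}{\tau}.$$

The first is immediate. The second follows by partial integration in the polar angle, and the third by partial integration in $p^2$. Together they imply

$$|Y|\le c\,d^{-1/2},\qquad |Y|\le c\big[(T\tau)^{-1}+\tau^{-1/2}\big].\tag{A2}$$

For the last inequality, distinguish $d\ge\sqrt\tau$ from $d<\sqrt\tau$.

**Long times.** Let $\Lambda=\max(T,\sqrt F,K)$ and $S\ge2$. We claim that

$$\int_{S/\Lambda}^\infty\frac{d\tau}\tau\,\big(|Y|+|y|\big)\le c\,(S^{-1/2}+T^{1/2}).\tag{A3}$$

Since $y=\frac12\sigma(2\pi T\tau)\sum_\pm\operatorname{sinc}(k_Fd_\pm)$, each of its two terms also obeys (A2). If $\Lambda=T$, the second bound in (A2) gives (A3).

Otherwise put $s=\Lambda\tau$, $r=F/\Lambda^2$ and $q=K/\Lambda$. Then $\max(r,q)=1$ and $d\ge s|rs-q|$. By the first bound in (A2), the region $|rs-q|\ge\frac12$ contributes $O(S^{-1/2})$. The remaining region meets $s\ge S$ only if $q=1$ and $r<3/(2S)$, and then it contributes $O(\sqrt r)$. This proves (A3).

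It follows that $|J|\le c+c\max(0,\ln\Lambda^{-1})$. Poles with $\lambda\to0$ therefore have $\Lambda\to0$.

**Intermediate times.** For $\tau\le S/\Lambda$, replace $|\mathbf p|$ by $k_F$ in all factors of $Y$ except $n'e^{-i\xi\tau}$. Also replace $G$ by $g(k_F)^2$ and $\vartheta$ by zero. The error is $O(\Lambda S^3)$, because $\int|\xi|n'd\xi=O(T)$, $d\le2S^2$ and $|\vartheta|\le c\Lambda S^3$. Using $\int n'e^{-i\xi\tau}d\xi=2\sigma(2\pi T\tau)$, we obtain

$$\tfrac12\sum_\pm e^{-i\vartheta_\pm}Y_\pm=\nu y+O(\Lambda S^3).$$

Let $\Lambda\to0$ and then $S\to\infty$. Apply dominated convergence to $\mathcal C$ on $[0,1]$ and, by (A1), to $R$ on $[1,\infty)$. Uniformly for $\operatorname{Im}\omega\ge0$ this gives

$$J(\omega)=\nu\int_1^\infty\frac{d\tau}\tau\,e^{i\omega\tau}y(\tau)+B(\omega)+o(1),\tag{A4}$$

where $B$ is bounded, continuous, and independent of $T$, $F$ and $K$.

On $[1,2/\Lambda]$ we have $|\partial_\tau y|\le c\Lambda$. Partial integration and (A3) then bound the integral in (A4) by $c+c/|\omega|$. Hence poles also have $\omega\to0$.

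Finally, subtract from (A4) its value at $T=T_0$ and $\omega=F=K=0$, which is $1/\lambda$. Moving the lower limit of the combined integral from 1 to 0 costs $o(1)$. This proves (7).

## APPENDIX B: THE ZERO-RANGE INTERACTION

The functions of $\xi$ in Sec. IV B are analytic except for poles at $\pm i\omega_l$. They are therefore analytic in $\mathbf k$ for $|\operatorname{Im}\mathbf k|<\kappa_1$, where

$$\kappa_1^2=\sqrt{\mu^2+\pi^2T^2}-\mu>\max(0,-2\mu).$$

The functions $\psi$ used below decay at least as $k^{-2}$ in this strip. Their transforms have at most a $1/r$ singularity and are integrable against $e^{\kappa'r}$ for every $\kappa'<\kappa_1$.

**Convergence as $F\to0$.** We have

$$[\psi]=i\int_0^\infty d\tau\,e^{iW\tau}\langle\mathbf r{=}0|e^{-ih\tau}|\psi\rangle .$$

The kernel of $e^{-ih\tau}$ has modulus $(4\pi\tau)^{-3/2}$, so the integrand is $O(\tau^{-3/2})$. It is also bounded if $\psi$ is integrable in $\mathbf k$, as $\eta$, $\varphi$ and the Fermi function $f$ are.

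The function $\chi$ differs from $\int_0^\infty ds\,e^{-s(k^2+1)}$ by an integrable function. A Gaussian integration gives $|\langle0|e^{-ih\tau}|e^{-sk^2}\rangle|\le(4\pi|s+i\tau|)^{-3/2}$. The integrand for $\chi$ is thus $O(\tau^{-1/2})$ at short times.

Dominated convergence now gives continuity in $\omega$ and uniform convergence as $F\to0$. The same argument applies to

$$J=\frac{i\sqrt W}{4\pi}+i\int_0^\infty d\tau\,e^{iW\tau}\,\frac{e^{-iF^2\tau^3/12}-1}{(4\pi i\tau)^{3/2}}-2[f].\tag{B1}$$

For $W<0$, rotating $\tau$ by $e^{-i\pi/6}$ shows that the integral in (B1) is $O(F^2)$. By the resolvent identity, the field changes $[f]$ by $F[z(f/(k^2-W))]$. This bracket vanishes at $F=0$ by parity, so the change is $o(F)$. Thus $J$ changes by $o(F)$ locally uniformly in $W<0$. Since $\partial_WJ>0$ at the bound state, $W_r-W_b=o(F)$.

**The imaginary part.** Let $P(\mathbf r)=\langle0|\delta(W-h)|\mathbf r\rangle$ and $\rho(W)=P(0)$. Separating the transverse motion gives

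$$\rho(W)=\frac{F^{1/3}}{4\pi}\int_{-W/F^{2/3}}^\infty\operatorname{Ai}^2(x)\,dx .\tag{B2}$$

The local density of states at $\mathbf r$ is $\rho(W+Fz)$. By the Cauchy–Schwarz inequality,

$$|P(\mathbf r)|^2\le\rho(W)\,\rho(W+Fz).$$

The asymptotics of the Airy function imply $\operatorname{Ai}^2(x)/\int_x^\infty\operatorname{Ai}^2\le2\sqrt{x_+}+c$ for all real $x$. With $\kappa_W=\sqrt{\max(0,-W)}$, this means

$$0\le F\,\partial_W\ln\rho\le2\kappa_W+cF^{1/3}.$$

Since $\kappa_W$ is nonincreasing in $W$, we obtain

$$|P(\mathbf r)|\le\rho(W)\,e^{(\kappa_W+cF^{1/3})r}.\tag{B3}$$

Define $\langle\psi\rangle=\rho^{-1}\int d^3r\,P\hat\psi$. For real $\hat\psi$ we have $\operatorname{Im}[\psi]=\pi\rho\langle\psi\rangle$. By (B3), $\langle\psi\rangle$ and $\langle z\psi\rangle$ are $O(1)$ as $F\to0$, uniformly on compact sets of energies with $\kappa_W<\kappa_1$. These sets include $[-\delta,\omega_+]$ for small $\delta$, and a neighbourhood of the bound state of Sec. IV C.

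The equation $(h-W)P=0$ gives

$$\langle(\xi-\omega)\psi\rangle=F\langle z\psi\rangle .\tag{B4}$$

Write an isotropic function as $\psi(\xi)=\psi(\omega)+(\xi-\omega)\psi_1(\xi)$. The divided difference $\psi_1$ has the same analyticity and decays at least as $k^{-2}$. So (B4) yields $\langle\psi\rangle=\psi(\omega)+O(F)$. This applies to $\chi$, $u$ and $N$, and for $N$ it is the formula used in Sec. IV C.

Finally, $\varphi=2u+4\xi\,k_z^2(u'/\xi)$, where $u'/\xi$ is analytic at $\xi=0$. Equation (B4) then gives $\langle\varphi\rangle=2u(0)+O(|\omega|+F)$. Together with $\langle\eta\rangle=O(1)$, the imaginary part of (14) becomes (15).
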